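\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\mathcal L_a}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\Pt}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
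\newcommand{\cS}{\mathcal S}

\title[The optimal hypercontractivity exponent]{The Optimal Hypercontractivity Exponent and a Sharp Space-Time Log-Sobolev Inequality for Underdamped Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\e^{-U}$ satisfy a logarithmic Sobolev inequality (LSI) with constant $\rho$, and let $\nabla^2U\succeq\kappa\,\mathrm{Id}$ for some real $\kappa<\rho$. For every friction $\gamma$ we find the largest exponent $\Lambda$ such that, for all such potentials in all dimensions, the underdamped Langevin semigroup contracts $L^p$ into $L^q$ when $q-1\le C^{-1}\e^{\Lambda t}(p-1)$. It is also the exact worst-case rate of entropy decay. For convex potentials, $\Lambda$ is the smallest positive root of
\[
(2\rho-\gamma\lambda)^2(2\gamma-\lambda)(\gamma-\lambda)=4\rho^2\lambda^2 .
\]
We also find the optimal constants in the space-time LSI of Li and Lu on periodic paths, and we recover Gross's exponent $2\rho$ in the overdamped limit. The estimates use the Wasserstein Moreau envelope of the entropy as a corrector. The matching examples are smooth potentials built around self-similar spirals.
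\end{abstract}

\maketitle

\section{Introduction}

Suppose that the probability measure $\mu_x=\e^{-U}\ud x$ on $\RR^d$ satisfies
\begin{equation}\label{lsi}
\Ent_{\mu_x}(f)\le\frac1{2\rho}\int\frac{|\nabla f|^2}{f}\ud\mu_x
\qquad\text{for all probability densities }f .
\end{equation}
Gross's theorem \cite{Gross}, which extends that of Nelson \cite{Nelson}, says that the overdamped Langevin semigroup then contracts $L^p$ into $L^q$ whenever $q-1\le\e^{2\rho t}(p-1)$. The exponent $2\rho$ cannot be increased. This paper identifies the number that replaces $2\rho$ for the underdamped dynamics
\begin{equation}\label{sde}
\ud X_t=V_t\ud t,\qquad
\ud V_t=-\nabla U(X_t)\ud t-\gamma V_t\ud t+\sqrt{2\gamma}\ud B_t .
\end{equation}
Densities relative to the equilibrium $\mu=\mu_x\otimes\mathcal N(0,\mathrm{Id})$ evolve by
\[
\Pt_t=\e^{t(-\La+\gamma\Ls)},\qquad
\La=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad
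\Ls=-\nabla_v^*\nabla_v,
\]
where $\nabla_v^*W=-\divg_vW+v\cdot W$.

Only the velocity is dissipated, so convergence to equilibrium is a question of hypocoercivity \cite{Villani}. In $L^2$, space-time Poincar\'e inequalities \cite{AAMN} gave rates of the correct order for convex $U$ \cite{CLW}. Lu \cite{Lu} reached the correct order $\sqrt\rho$ in entropy with a corrector built from optimal transport; see also \cite{Monmarche,BN}. Li and Lu \cite{LL}, whose results are our starting point, proved a space-time LSI for convex potentials with $|\nabla^2U|\lesssim1+|\nabla U|$. They deduced hypercontractivity and R\'enyi decay with an exponent of order $\sqrt\rho$ when $\gamma\asymp\sqrt\rho$. Their sequel \cite{HWI} removes the growth and moment hypotheses and treats windows of every length. It allows $\nabla^2U\succeq\kappa\,\mathrm{Id}$ with $\kappa>-\rho$, assuming only Talagrand's inequality, and it proves a comparison inequality on which we rely (Lemma~\ref{lem:LL}).

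These estimates give the order of the exponent, but its value is left open. For convex $U$ and $\gamma=\sqrt\rho$, the hypercontractivity exponent of \cite{LL} is about $0.0023\sqrt\rho$ and the entropy rate of \cite{Lu} is $\sqrt\rho/26$. We show that the optimal value of both is about $0.566\sqrt\rho$.

For the noiseless version of \eqref{sde}, the heavy-ball equation, Aujol, Dossal and Rondepierre obtained the rate $(2-\sqrt2)\sqrt\rho$ for convex functions of quadratic growth \cite{ADR2}. For $\kappa$-strongly convex functions and $\gamma^2\le9\kappa/2$ they found the sharp rate $2\gamma/3$ \cite{ADR1}; see also \cite{PT2}. In that range of parameters we use their Lyapunov function.

\subsection*{Main results}
For $\rho>0$ and $\kappa\in(-\infty,\rho)$, let $\cU(\rho,\kappa)$ be the class of smooth potentials, in any dimension, that satisfy \eqref{lsi} and $\nabla^2U\succeq\kappa\,\mathrm{Id}$. Put $M=1+\max\{-\kappa,0\}/\rho$.

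We define the exponent $\Lambda=\Lambda(\gamma,\rho,\kappa)$ as follows. If $\gamma^2\le9\kappa/2$, then $\Lambda=2\gamma/3$. Otherwise let
\[
r_\pm=\tfrac12\bigl(\gamma\pm\sqrt{\gamma^2-4\kappa}\bigr),\qquad
\mathcal J=\bigl(\max\{0,2r_-\},\ \min\{r_+,2\gamma,2\rho/r_+\}\bigr),
\]
and let $\Lambda$ be the root in $\mathcal J$ of
\begin{equation}\label{quartic}
(2\rho-r_+\lambda)^2(2\gamma-\lambda)(r_+-\lambda)
=4\rho(\rho-\kappa)\,\lambda(\lambda-2r_-).
\end{equation}
The interval $\mathcal J$ is nonempty. Across it the left side decreases to zero and the right side increases from zero, so there is exactly one root. The function $\Lambda$ is continuous, since $\mathcal J$ shrinks to $2\gamma/3$ as $\gamma^2\downarrow9\kappa/2>0$.

\medskip
\noindent(1) \textbf{A sharp space-time LSI.}
For a controlled path $g$, let $\Ent_{\bar\mu_T}(g)$, $I_{v,T}(g)$ and $\cA_T(g)$ be the time-averaged entropy, velocity Fisher information and action of \cite{LL}, recalled in Section~\ref{sec:setting}. On periodic paths we prove
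\begin{equation}\label{periodic}
\Ent_{\bar\mu_T}(g)\le\frac12I_{v,T}(g)
+\biggl(\sqrt{M\,I_{v,T}(g)}+\sqrt{\frac{\cA_T(g)}{2\rho}}\biggr)^2 ,
\end{equation}
which is optimal for every ratio of the two quantities on the right. On arbitrary paths, for every $T>0$,
\begin{equation}\label{window}
\Ent_{\bar\mu_T}(g)\le10M\max\Bigl\{1,\frac{4\pi^2}{\rho T^2}\Bigr\}I_{v,T}(g)+\frac5\rho\cA_T(g).
\end{equation}
See Theorem~\ref{thm:st} and Proposition~\ref{prop:stsharp}.

\medskip
\noindent(2) \textbf{The optimal hypercontractivity exponent.}
Our main result, Theorem~\ref{thm:main}, provides a constant $C=C(\gamma^2/\rho,\kappa/\rho)$ such that, for all $U\in\cU(\rho,\kappa)$,
\begin{equation}\label{hyper}
\|\Pt_t\|_{L^p(\mu)\to L^q(\mu)}\le1
\qquad\text{whenever }p,q>1\text{ and }q-1\le C^{-1}\e^{\Lambda t}(p-1).
\end{equation}
Conversely, for each $\lambda>\Lambda$, Theorem~\ref{thm:opt} gives a single $U\in\cU(\rho,\kappa)$ for which $\|\Pt_t\|_{p\to q}\le1$ forces $q\le p\,\e^{\lambda t}$, for all $p$ and $t$. This potential has a bounded Hessian. Hence $\Lambda(\gamma,\rho,0)$ is optimal under the hypotheses of \cite{LL} as well.

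\medskip
\noindent(3) \textbf{Entropy and R\'enyi decay.}
The entropy and all R\'enyi divergences of order $q>1$ decay at the rate $\Lambda$ (Corollary~\ref{cor:decay}). Together with Theorem~\ref{thm:opt}, this gives
\[
\e^{-\Lambda t}\le\sup_{U\in\cU(\rho,\kappa)}\ \sup_g\frac{\Ent_\mu(\Pt_tg)}{\Ent_\mu(g)}\le C\e^{-\Lambda t},
\qquad t\ge0 .
\]

\subsection*{Implications and discussion}
Equation \eqref{quartic} gives $\Lambda\sim2\gamma/(1+2M)$ as $\gamma\to0$ and $\Lambda\sim2\rho/\gamma$ as $\gamma\to\infty$. For convex potentials the best friction is $\gamma\approx1.72\sqrt\rho$, where $\Lambda\approx0.688\sqrt\rho$. A critically damped Gaussian has exponent $2\sqrt\rho$, so Gaussians are far from extremal here.

The corrector of \cite{Lu,LL} compares the position law with $\mu_x$. We compare it with all measures of finite entropy at once. The comparison inequality involves the operator $(\partial_t+r_+)(\partial_t+r_-)$. We invert the first factor with the comparison measure held fixed, and only then optimize over that measure.

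In the examples, a fraction of the energy is stored in fast oscillations of small amplitude, which slow the descent of the other coordinates. Interpolating a potential through a prescribed orbit is a standard device in optimization \cite{THG}. Circular orbits and mixtures of spirals serve this purpose for the discrete heavy-ball method in \cite{GTD,PT1}. Our interpolant must also satisfy a Polyak--\L ojasiewicz inequality, which a theorem of Chewi and Stromme \cite{CS} turns into \eqref{lsi}.

We do not determine the best prefactor in \eqref{hyper} or the best constants in \eqref{window}. The dimension of our examples depends on $\lambda$, so the optimal exponent in a fixed dimension remains open.

\section{Setting and preliminaries}\label{sec:setting}

Fix $U\in\cU(\rho,\kappa)$. Rescaling $x$ and $t$ by $\sqrt\rho$ turns $(\gamma,\rho,\kappa)$ into $(\gamma/\sqrt\rho,1,\kappa/\rho)$. \emph{In all lemmas and proofs we take $\rho=1$.}

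The potential is coercive. Indeed, for $|b|\le1$ and $0<\vartheta\le1/2$, the Hessian bound gives
\[
U((1-\vartheta)x+\vartheta b)\le(1-\vartheta)U(x)+C\vartheta(1+|x|^2).
\]
By Herbst's argument, the ball $B((1-\vartheta)x,\vartheta)$ has $\mu_x$-measure at most $C\e^{-c|x|^2}$, uniformly in $\vartheta$. A small fixed $\vartheta$ then yields $U\ge c'|x|^2-C'$. Let $H=U+|v|^2/2$ and $\chi_R=\chi(H/R)$, where $\chi$ is smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. These cutoffs have compact support and satisfy
\begin{equation}\label{cutoff}
\La\chi_R=0,\qquad|\nabla_v\chi_R|\le CR^{-1/2},\qquad
|v||\nabla_v\chi_R|\le C\mathbf 1_{\{H\ge R\}} .
\end{equation}
The diffusion \eqref{sde} does not explode, and its Markov semigroup $\Pt_t^*$ is conjugate to $\Pt_t$ by $v\mapsto-v$. With $p'$ the conjugate exponent, it follows that
\begin{equation}\label{dual}
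\|\Pt_t\|_{p\to q}=\|\Pt_t\|_{q'\to p'} .
\end{equation}

Write $\cF(\nu)$ for the relative entropy of a probability measure $\nu$ with respect to $\mu_x$. For a path of probability densities $g_t$, let $n_t$ be the position marginal of $g_t\mu$, and put
\[
E(t)=\Ent_\mu(g_t),\qquad F(t)=\cF(n_t),\qquad K=E-F,\qquad
I(t)=\int\frac{|\nabla_vg_t|^2}{g_t}\ud\mu .
\]
Thus $K$ is the conditional entropy of the velocity, and $0\le2K\le I$ by the Gaussian LSI.

\begin{definition}
A \emph{finite-action path} on $(0,T)$ consists of probability densities $g_t$ and a measurable field $A$ such that
\begin{equation}\label{path}
(\partial_t+\La)g=\nabla_v^*(gA)
\end{equation}
in distributions and $E$, $I$ and $J(t)=\int|A_t|^2g_t\ud\mu$ belong to $L^1(0,T)$. It is \emph{periodic} if its $T$-periodic extension solves \eqref{path} on $\RR$. The time averages of $E$ and $I$ are $\Ent_{\bar\mu_T}(g)$ and $I_{v,T}(g)$. The infimum over $A$ of the time average of $J$ is $\cA_T(g)$.
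\end{definition}

For $\gamma\ge0$ set $J_\gamma(t)=\int|A_t+\gamma\nabla_v\log g_t|^2g_t\ud\mu$, so that $J_0=J$. The next lemma is due to Li and Lu \cite{HWI}, building on \cite{Lu,LL}. Appendix~\ref{app} gives a proof in the form used here.

\begin{lemma}\label{lem:LL}
Along a finite-action path the following hold, after modification on a null set of times.
\begin{enumerate}
\item[(i)] $E$ is absolutely continuous and $E'=\int A\cdot\nabla_vg\ud\mu$.
\item[(ii)] $W_2(n_s,n_t)\le\int_s^t\sqrt{2K}$ for $s\le t$.
\item[(iii)] If $\cF(\nu)<\infty$ and $h_\nu(t)=\frac12W_2^2(n_t,\nu)$, then for every $\gamma\ge0$, in distributions,
\begin{equation}\label{evi}
h_\nu''+\gamma h_\nu'+\kappa h_\nu\le2K-F+\cF(\nu)+\sqrt{2h_\nu J_\gamma}.
\end{equation}
\end{enumerate}
\end{lemma}

Our corrector is the Moreau envelope
\[
\Psi_\sigma(n)=\min_\nu\Bigl\{\tfrac12W_2^2(n,\nu)+\sigma^{-1}\cF(\nu)\Bigr\},\qquad\sigma>0 .
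\]
The minimum is attained because $\cF$ has narrowly compact sublevel sets. The function $\sqrt{2\Psi_\sigma}$ is $1$-Lipschitz for $W_2$, being an infimum of such functions.

\begin{lemma}\label{lem:moreau}
We have $\Psi_\sigma(n)\le\cF(n)/(1+\sigma)$. Every minimizer $\nu$ satisfies $\cF(\nu)\le\frac{\sigma^2}{1+\sigma}\Psi_\sigma(n)$.
\end{lemma}

\begin{proof}
We use the argument of Otto and Villani \cite{OV}. Along the Wasserstein gradient flow of $\cF$ \cite[Section 11.2]{AGS}, both $-\frac{\ud}{\ud s}\cF$ and the squared speed equal the Fisher information, which is at least $2\cF$. So $\cF$ decreases continuously to zero, and the speed is at most $-\frac{\ud}{\ud s}\sqrt{2\cF}$. Hence for each $\nu$ of finite entropy and each $\vartheta\in[0,1]$ there is $\nu_\vartheta$ with
\begin{equation}\label{descent}
\cF(\nu_\vartheta)=\vartheta^2\cF(\nu),\qquad
W_2(\nu,\nu_\vartheta)\le(1-\vartheta)\sqrt{2\cF(\nu)} .
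\end{equation}
Taking $\nu=n$ and $\vartheta=\sigma/(1+\sigma)$ proves the first claim. If $\nu$ is a minimizer, compare it with $\nu_\vartheta$ and let $\vartheta\uparrow1$. This gives $2\cF(\nu)\le\sigma^2W_2^2(n,\nu)$, so $\Psi_\sigma(n)\ge(\sigma^{-2}+\sigma^{-1})\cF(\nu)$.
\end{proof}

The case $\vartheta=0$ of \eqref{descent} is Talagrand's inequality, which gives
\begin{equation}\label{tal}
\sqrt{h_\nu}\le\sqrt F+\sqrt{\cF(\nu)} .
\end{equation}

\section{Space-time logarithmic Sobolev inequality}

\begin{proposition}\label{prop:acc}
Let $\sigma>\max\{0,-\kappa\}$. Along a finite-action path, $\Psi(t)=\Psi_\sigma(n_t)$ is absolutely continuous and satisfies
\[
|\Psi'|^2\le\frac{2FI}{1+\sigma}\quad\text{a.e.},\qquad
\Psi''\le I+\frac{J}{2(\sigma+\kappa)}-\frac F{1+\sigma}\quad\text{in distributions}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:LL}(ii) gives $|\Psi'|^2\le4\Psi K$, and Lemma~\ref{lem:moreau} then gives the first bound. Put $R=I-F+J/(2\sigma+2\kappa)$. By \eqref{evi} with $\gamma=0$ and Young's inequality, $h_\nu''\le R+\cF(\nu)+\sigma h_\nu$. Let $\nu$ be a minimizer at time $t$. Then $\Psi\le h_\nu+\cF(\nu)/\sigma$ with equality at $t$, and so
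\[
\Psi(t+s)+\Psi(t-s)-2\Psi(t)\le\int_{-s}^s(s-|u|)\bigl(R(t+u)+\sigma\Psi(t)+o(1)\bigr)\ud u .
\]
The error is uniform in $t$ as $s\to0$, since $h_\nu(t)\le\Psi(t)$ is bounded and $n$ is uniformly $W_2$-continuous. Dividing by $s^2$ gives $\Psi''\le R+\sigma\Psi$ in the limit. Now apply Lemma~\ref{lem:moreau}.
\end{proof}

\begin{theorem}[Space-time LSI]\label{thm:st}
Let $U\in\cU(\rho,\kappa)$ and $T>0$. Every periodic finite-action path satisfies \eqref{periodic}. Every finite-action path satisfies \eqref{window} and, for each $\eps>0$,
\begin{equation}\label{almost}
\Ent_{\bar\mu_T}(g)\le C(\eps,M,\rho T^2)\,I_{v,T}(g)+\frac{1+\eps}{2\rho}\cA_T(g).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\kappa\le0$. Then $s=\sigma+\kappa$ is an arbitrary positive number and $1+\sigma=M+s$. Integrating Proposition~\ref{prop:acc} over a period gives $\int F\le(M+s)\int(I+J/2s)$. Minimize over $s$ and $A$, and add $K\le I/2$, to obtain \eqref{periodic}.

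For a general path, let $\omega$ be Lipschitz with $\omega(0)=\omega(T)=0$ and $\int_0^T\omega^2=T$. Test Proposition~\ref{prop:acc} against $\omega^2$. For $0<\delta<1$ we have $2|\omega\omega'\Psi'|\le\delta\omega^2F/(M+s)+2\omega'^2I/\delta$, and therefore
\[
\int\omega^2F\le\frac{M+s}{1-\delta}\int\Bigl[\Bigl(\omega^2+\frac{2\omega'^2}\delta\Bigr)I+\frac{\omega^2J}{2s}\Bigr].
\]
With $\Omega(t)=\int_0^t(1-\omega^2)$, an integration by parts and Lemma~\ref{lem:LL}(i) give
\[
\int E\le\int\omega^2F+\frac12\int\omega^2I+\|\Omega\|_\infty\int\sqrt{IJ}.
\]
If $T\le4\pi$, take $\omega=\sqrt2\sin(\pi t/T)$, $s=M$ and $\delta=1/2$. Then $\|\Omega\|_\infty\le2$ and $\omega^2+4\omega'^2\le2\max\{1,4\pi^2/T^2\}$, which yields \eqref{window}. A longer window splits into windows with lengths in $[2\pi,4\pi]$.

For \eqref{almost}, choose $\omega^2\le1+\delta$ and $s=M/\delta$, and use $\|\Omega\|_\infty\sqrt{IJ}\le\delta J+T^2I/(4\delta)$. The coefficient of $J$ tends to $1/2$ as $\delta\to0$.
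\end{proof}

\section{The time-interpolation estimate}

We use the forward/backward interpolation of \cite[Section 4]{LL}, whose reversible form goes back to Neveu \cite{Neveu}. Let $\varphi,\psi$ be smooth and bounded between positive constants, with $\|\varphi\|_p=\|\psi\|_{q'}=1$. Set
\[
\varphi_t=\Pt_t\varphi,\qquad\psi_t=\Pt^*_{T-t}\psi,\qquad
Z=\int\psi\,\Pt_T\varphi\ud\mu,\qquad g_t=\varphi_t\psi_t/Z .
\]
By positivity and density, $\|\Pt_T\|_{p\to q}\le1$ follows once $Z\le1$ for all such pairs. Write $D_\varphi(t)=\int|\nabla_v\log\varphi_t|^2g_t\ud\mu$, and define $D_\psi$ likewise.

\begin{lemma}\label{lem:interp}
With $A=\gamma\nabla_v\log(\psi_t/\varphi_t)$, the pair $(g,A)$ is a finite-action path, and $g$ is bounded and continuous on $[0,T]\times\RR^{2d}$. Moreover $E'=\gamma(D_\psi-D_\varphi)$, $J_\gamma=4\gamma^2D_\psi$, and
\begin{equation}\label{logZ}
\log Z\le\frac{E(T)}{q'}-\frac{E(0)}{p'}-\gamma\int_0^TD_\psi\ud t .
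\end{equation}
\end{lemma}

\begin{proof}
The functions $\varphi_t,\psi_t$ keep their bounds, are continuous, and are smooth for $0<t<T$ by hypoellipticity. Testing their equations against $\chi_R^2\varphi_t$ and $\chi_R^2\psi_t$ and using \eqref{cutoff} shows that their velocity gradients lie in $L^2(\mathrm dt\ud\mu)$. The product rule gives \eqref{path}, and the formulas for $E'$ and $J_\gamma$ follow. It also gives
\[
(\partial_t+\La)(g\log\psi_t)=\nabla_v^*\bigl(gA\log\psi_t+\gamma g\nabla_v\log\psi_t\bigr)+\gamma g|\nabla_v\log\psi_t|^2 .
\]
Test against $\chi_R$ and let $R\to\infty$ to get $\frac{\ud}{\ud t}\int g_t\log\psi_t\ud\mu=\gamma D_\psi$. Hence
\[
\log Z=\int g_0\log\varphi\ud\mu+\int g_T\log\psi\ud\mu-E(0)-\gamma\int_0^TD_\psi\ud t .
\]
By the variational formula for the entropy, the first two integrals are at most $E(0)/p$ and $E(T)/q'$.
\end{proof}

\begin{proposition}\label{prop:step}
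Suppose that $\Ent_{\bar\mu_T}\le C_1I_{v,T}+C_2\cA_T$ on all finite-action paths on $(0,T)$. Then $\|\Pt_T\|_{p\to q}\le1$ for $p>1$ and
\[
\frac{q-1}{p-1}=1+\frac{\gamma T}{C_1+C_2\gamma^2}.
\]
\end{proposition}

\begin{proof}
Let $\vartheta$ be affine with $\vartheta(0)=1/p'$ and $\vartheta(T)=1/q'$, and put $D=\vartheta D_\varphi+(1-\vartheta)D_\psi$. Lemma~\ref{lem:interp} gives $\log Z\le\int(\vartheta'E-\gamma D)$. For vectors $a,b$ we have $\vartheta(1-\vartheta)|a\pm b|^2\le\vartheta|a|^2+(1-\vartheta)|b|^2$, and here $\vartheta(1-\vartheta)\ge1/(p'q)$. So both $I$ and $J/\gamma^2$ are at most $p'qD$. Since $\vartheta'p'q=(q-p)/(T(p-1))$, we get $\log Z\le0$.
\end{proof}

With \eqref{window}, this gives an explicit gain of integrability at every positive time. With \eqref{almost}, it gives Gross's constant on the overdamped time scale.

\begin{corollary}
For $t,\eps>0$ and all sufficiently large $\gamma$, we have $\|\Pt_{\gamma t}\|_{p\to q}\le1$ whenever $q-1\le\e^{2(1-\eps)\rho t}(p-1)$.
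\end{corollary}

\begin{proof}
Iterate Proposition~\ref{prop:step} with $T=1$ a total of $\lfloor\gamma t\rfloor$ times. The total factor tends to $\e^{t/C_2}$ as $\gamma\to\infty$, and \eqref{almost} allows any $C_2>1/2$.
\end{proof}

\section{Hypercontractivity with the optimal exponent}

We first rewrite \eqref{quartic} in the form needed for both the estimate and the examples. For $0<\lambda<2\gamma$ put
\begin{equation}\label{theta}
a=\frac\lambda2,\qquad\theta=1-\frac\lambda{\gamma-a}.
\end{equation}

\begin{lemma}\label{lem:alg}
Let $\gamma^2>9\kappa/2$ and $\lambda\in\mathcal J$, and set
\[
\sigma=\frac{ar_+-\kappa}{1-ar_+},\qquad
\Theta=\Bigl(1-\frac\lambda{r_+}\Bigr)\Bigl(1-\frac{1-\kappa}{(1+\sigma)^2}\Bigr).
\]
Then $\sigma>0$, $0<\gamma-a<r_+$, and
\begin{equation}\label{alg}
\sigma+\kappa=ar_+(1+\sigma),\qquad
(r_+-\lambda)(\lambda+a\sigma-r_-)=(1+\sigma)\Theta>0 .
\end{equation}
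Moreover, $\Theta-\theta$ has the sign of $\lambda-\Lambda$.
\end{lemma}

\begin{proof}
We have $r_++r_-=\gamma$, $r_+r_-=\kappa$ and $r_-<a<1/r_+$. These give the inequalities and the first identity. That identity implies $r_+(\lambda+a\sigma-r_-)(1+\sigma)=\sigma^2+2\sigma+\kappa$, which is the second. Finally, $1+\sigma=(1-\kappa)/(1-ar_+)$, so
\[
\frac{r_+(\Theta-\theta)}{r_+-\lambda}
=\frac{\lambda(\lambda-2r_-)}{(2\gamma-\lambda)(r_+-\lambda)}-\frac{(2-r_+\lambda)^2}{4(1-\kappa)} .
\]
Compare this with \eqref{quartic}.
\end{proof}

\begin{proposition}[Controlled decay]\label{prop:decay}
There is $C_*=C_*(\gamma^2/\rho,\kappa/\rho)$ such that every finite-action path with $g$ bounded and continuous on $[0,T]\times\RR^{2d}$ satisfies
\[
E(T)\le C_*\Bigl(\e^{-\Lambda T}E(0)+\frac1{4\gamma}\int_0^TJ_\gamma\ud t\Bigr).
\]
\end{proposition}

\begin{proof}
Take $\lambda=\Lambda$ and $\eps(t)=\eps_0\e^{-\lambda(T-t)}$, where $\eps_0\in(0,\gamma)$ is small. All constants, including $\eps_0$, depend only on $\gamma$ and $\kappa$. Lemma~\ref{lem:LL}, \eqref{tal} and Young's inequality give
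\begin{align}
E'&\le-\gamma I+\sqrt{IJ_\gamma}\le-2(\gamma-\eps)K+J_\gamma/\eps,\label{Eprime}\\
h_\nu''+\gamma h_\nu'+\kappa h_\nu&\le2K-(1-\eps)F+(1+\eps)\cF(\nu)+J_\gamma/\eps.\label{hprime}
\end{align}
We shall find a function $L$ such that
\begin{equation}\label{lyap}
L\ge cE,\qquad L(0+)\le CE(0),\qquad L'+\lambda L\le C\eps E+CJ_\gamma/\eps .
\end{equation}
Gr\"onwall's lemma then completes the proof, because $E$ is continuous, $\int_0^T\eps\le\eps_0/\lambda$, and $\e^{-\lambda(T-t)}/\eps(t)=1/\eps_0$. In Steps 1--3 we assume $\gamma^2>9\kappa/2$.

\smallskip
\noindent\emph{Step 1: a bound for all comparison measures.}
Let $w=h_\nu'+r_-h_\nu$, so that the left side of \eqref{hprime} is $w'+r_+w$. By Lemma~\ref{lem:LL}(ii), \eqref{tal} and $r_-<1/r_+$,
\[
\operatorname*{ess\,lim\,sup}_{t\downarrow0}w(t)\le2\sqrt{E(0)h_\nu(0)}+r_-h_\nu(0)\le\cF(\nu)/r_++C_0E(0),
\]
with $C_0$ independent of $\nu$. Define $\beta=1/r_++\eps/(r_++\lambda)$, which solves $\beta'+r_+\beta=1+\eps$. Define $Y$ by
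\[
Y'+r_+Y=2K-(1-\eps)F+J_\gamma/\eps,\qquad Y(0)=C_0E(0).
\]
Then $\e^{r_+t}(w-\beta\cF(\nu)-Y)$ is nonincreasing, hence nonpositive. The functions $h_\nu$, $\beta$ and $Y$ are continuous. So the upper right derivative satisfies
\begin{equation}\label{dini}
D^+h_\nu(t)\le-r_-h_\nu(t)+\beta(t)\cF(\nu)+Y(t)
\end{equation}
for \emph{every} $t<T$ and \emph{every} $\nu$ of finite entropy.

\smallskip
\noindent\emph{Step 2: two choices of $\nu$.}
First take $\nu=n_t$. Then $h_\nu\ge0=h_\nu(t)$, and \eqref{dini} gives $Y\ge-\beta F$.

Next let $\sigma$ be as in Lemma~\ref{lem:alg}, put $\Psi=\Psi_\sigma(n_t)$, and take for $\nu$ a minimizer at time $t$. Then $h_\nu(t)=\Psi(t)-\cF(\nu)/\sigma$ and $D^+\Psi(t)\le D^+h_\nu(t)$. Lemma~\ref{lem:moreau} gives $\cF(\nu)\le F$ and, together with \eqref{alg},
\begin{equation}\label{Psiprime}
\Psi'\le-r_-\Psi+\frac{\sigma+\kappa}{r_+\sigma}\cF(\nu)+Y+C\eps F
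\le(a\sigma-r_-)\Psi+Y+C\eps F .
\end{equation}

\smallskip
\noindent\emph{Step 3: the Lyapunov function.}
Set
\[
L=E+(\gamma-a)\bigl(Y+(r_+-\lambda)\Psi\bigr).
\]
Clearly $L(0)\le CE(0)$. Since $\gamma-a<r_+$, we have $L\ge(1-(\gamma-a)\beta)E\ge cE$ for small $\eps_0$. Now use \eqref{Eprime}, \eqref{Psiprime} and the equation for $Y$. The terms in $Y$ cancel, as do those in $K$ up to $O(\eps K)$. By \eqref{alg}, what remains is
\[
L'+\lambda L\le(\gamma-a)\bigl(\Theta(1+\sigma)\Psi-\theta F\bigr)+C\eps E+CJ_\gamma/\eps .
\]
The first term is nonpositive, because $\theta=\Theta>0$ and $(1+\sigma)\Psi\le F$. This proves \eqref{lyap}.

\smallskip
\noindent\emph{Step 4: the case $\gamma^2\le9\kappa/2$.}
Here $\lambda=2\gamma/3$ and $\lambda^2/2\le\kappa<1$. Following \cite{ADR1}, take $h=h_{\mu_x}$ and $L=E+\lambda h'+\lambda^2h/2$. Since $h\le F$, $|h'|\le2\sqrt{Kh}$ and $\lambda^2<2$, we have $cE\le L\le CE$ almost everywhere. By \eqref{Eprime} and \eqref{hprime},
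\[
L'+\lambda L\le\lambda(\lambda^2/2-\kappa)h+C\eps E+CJ_\gamma/\eps
\]
in distributions, so \eqref{lyap} holds again.
\end{proof}

\begin{theorem}[Hypercontractivity]\label{thm:main}
For $\gamma,\rho>0$ and $\kappa<\rho$ there is $C=C(\gamma^2/\rho,\kappa/\rho)$ such that \eqref{hyper} holds for all $U\in\cU(\rho,\kappa)$ and $t\ge0$.
\end{theorem}

\begin{proof}
We may assume $C_*>2$ and $p\le q$. Let $p_0<2$ be the conjugate exponent of $C_*$, and let
\[
T=\Lambda^{-1}\log\Bigl(C_*\frac{q-1}{p-1}\Bigr).
\]
If $q\le p_0$, then $C_*/q'\le1$ and $C_*\e^{-\Lambda T}/q'=(p-1)/q\le1/p'$. Inserting Proposition~\ref{prop:decay} into \eqref{logZ} gives $\|\Pt_T\|_{p\to q}\le1$. By \eqref{dual}, the same holds if $p\ge p_0'$.

Iterating Proposition~\ref{prop:step} with \eqref{window} gives a time $T_0(\gamma,\kappa)$ with $\|\Pt_{T_0}\|_{p_0\to p_0'}\le1$. Cut a general interval $[p,q]$ at $p_0$ and $p_0'$, and compose these bounds. The total time is at most $T_0+\Lambda^{-1}\log\bigl(C_*^2(q-1)/(p-1)\bigr)$. So we may take $C=C_*^2\e^{\Lambda T_0}$.
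\end{proof}

\begin{corollary}[Entropy and R\'enyi decay]\label{cor:decay}
Let $\mathrm R_q(g)=q'\log\|g\|_q$. For every probability density $g$, every $q>1$ and every $t\ge0$,
\[
\Ent_\mu(\Pt_tg)\le C\e^{-\Lambda t}\Ent_\mu(g),\qquad
\mathrm R_q(\Pt_tg)\le Cq\,\e^{-\Lambda t}\mathrm R_q(g).
\]
\end{corollary}

\begin{proof}
Both quantities decrease in time, so assume $\alpha=C^{-1}\e^{\Lambda t}>1$. As in \cite{LL}, take $p=1+(q-1)/\alpha$ in \eqref{hyper}. This gives $\mathrm R_q(\Pt_tg)\le\frac q{\alpha p}\mathrm R_p(g)\le\frac q\alpha\mathrm R_q(g)$. Letting $q\downarrow1$ proves the entropy bound for bounded $g$. Truncation and lower semicontinuity extend it to all $g$.
\end{proof}

\section{Optimality}

\begin{theorem}\label{thm:opt}
Let $\gamma,\rho>0$, $\kappa<\rho$ and $\lambda>\Lambda(\gamma,\rho,\kappa)$. There is $U\in\cU(\rho,\kappa)$ with bounded Hessian such that, for every $t\ge0$,
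\[
\sup_g\frac{\Ent_\mu(\Pt_tg)}{\Ent_\mu(g)}\ge\e^{-\lambda t}.
\]
For this potential and $1<p\le q<\infty$, the bound $\|\Pt_t\|_{p\to q}\le1$ implies $q\le p\,\e^{\lambda t}$.
\end{theorem}

\begin{proposition}\label{prop:stsharp}
Let $\kappa\le0$ and $C_1,C_2>0$. The inequality $\Ent_{\bar\mu_T}\le C_1I_{v,T}+C_2\cA_T/\rho$ holds for all $U\in\cU(\rho,\kappa)$, all $T$ and all periodic finite-action paths if and only if
\[
C_1>\frac12\qquad\text{and}\qquad\frac M{C_1-1/2}+\frac1{2C_2}\le1 .
\]
\end{proposition}

We use the following theorem of Chewi and Stromme \cite[Theorem 1]{CS}. Suppose that $f\in C^2(\RR^d)$ has a unique minimizer, that $\Delta f\le L(1+|\nabla f|^2)$, and that $|\nabla f|^2\ge2\rho_0(f-\min f)$. Then, for each $\rho_1<\rho_0$ and all large $N$, the probability measure proportional to $\exp(-N^2f(x/N))$ satisfies \eqref{lsi} with constant $\rho_1$.

\subsection{Potentials with a prescribed orbit}

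Fix $\kappa<1$. In this subsection $\eps$ is small and the constants in $O(\eps)$ depend only on $\kappa$. Call $f$ an \emph{$\eps$-profile} if it is smooth with bounded Hessian, $\min f=0$, and for all large $N$ the normalized potential
\[
U_N=N^2f(\cdot/N)+\mathrm{const}
\]
belongs to $\cU(1-O(\eps),\kappa-O(\eps))$.

A \emph{paraboloid} is a function $\Pi$ with $\nabla^2\Pi=\kappa\,\mathrm{Id}$. It \emph{touches} a set $\cS\subset\RR^d\times\RR$ at $(z,b)\in\cS$ if $\Pi(z)=b$ and $\Pi(z')\le b'$ for all $(z',b')\in\cS$.

\begin{lemma}\label{lem:hull}
Let $\cS\ni(0,0)$ be closed, with $b\ge c|z|+|z|^2/2$ on $\cS$ for some $c>0$. Suppose that each $(z,b)\in\cS$ carries a vector $\xi$ such that:
\begin{enumerate}
\item[(a)] $|\xi|^2\le(2+O(\eps))b$;
\item[(b)] $\nabla\Pi(z)\cdot\xi\ge2b$ for every paraboloid touching $\cS$ at $(z,b)$;
\item[(c)] $(z-z')\cdot(\xi-\xi')\ge\frac12|z-z'|^2-O(\eps)(b+b')$ for any two points.
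\end{enumerate}
Let $0<\delta\le\eps$. Then there is an $\eps$-profile $f$ such that, whenever a paraboloid touches $\cS$ at $(z,b)$ with gradient $G$ there,
\[
\bigl|f(z+\delta G)-b-\tfrac\delta2|G|^2\bigr|\le\eps,\qquad|\nabla f(z+\delta G)-G|\le\eps .
\]
\end{lemma}

\begin{proof}
Let $\hat f-\frac\kappa2|\cdot|^2$ be the convex hull of $z\mapsto\min\{b:(z,b)\in\cS\}-\frac\kappa2|z|^2$. The latter function is lower semicontinuous and superlinear. So its hull is lower semicontinuous, and each finite value is attained by a finite convex combination \cite[Corollary 3.47]{RW}. Moreover $\hat f(0)=0$ and $\hat f\ge c|\cdot|+\frac12|\cdot|^2$.

Let $G\in\partial\hat f(\bar z)$, meaning that the paraboloid $\Pi$ with value $\hat f(\bar z)$ and gradient $G$ at $\bar z$ lies below $\hat f$. Choose a finitely supported random point $(z,b)$ of $\cS$ with $\EE z=\bar z$ and $\hat f(\bar z)=\EE b-\frac\kappa2\Var z$. Then $\EE\Pi(z)=\EE b$, so $\Pi$ touches $\cS$ at every value of $(z,b)$. Its gradient there is $G+\kappa(z-\bar z)$. By (a) and (b),
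\[
|G|^2\ge2G\cdot\EE\xi-|\EE\xi|^2
\ge2\hat f(\bar z)-O(\eps)\EE b+\bigl[\Var\xi-2\kappa\Cov(z,\xi)+\kappa\Var z\bigr].
\]
If $\kappa\ge0$, the bracket equals $(1-\kappa)\Var\xi+\kappa\Var(z-\xi)\ge0$. If $\kappa<0$, it is at least $-O(\eps)\EE b$, by (c) applied to two independent copies. Since $\Var z\le2\EE b$, we also have $\hat f(\bar z)\ge\min\{1,1-\kappa\}\EE b$. Hence $|G|^2\ge(2-O(\eps))\hat f(\bar z)$.

The envelope $f_\delta(x)=\min_z\{\hat f(z)+|x-z|^2/2\delta\}$ has a Lipschitz gradient, and its Hessian is at least $\kappa/(1+\delta\kappa)$. Each $x$ is uniquely $z+\delta G$ with $G\in\partial\hat f(z)$, and then $\nabla f_\delta(x)=G$ and $f_\delta(x)=\hat f(z)+\frac\delta2|G|^2$. So $|\nabla f_\delta|^2\ge(2-O(\eps))f_\delta$. A paraboloid touching $\cS$ lies below $\hat f$, so $f_\delta$ has exactly the values and gradients required.

For $|x|\le c\delta$ we have $f_\delta=|x|^2/2\delta$. For $|x|\ge c\delta/2$ the function $f_\delta$ is bounded away from zero. Convolve it with a radial mollifier of very small support, and subtract the value at $0$. The result $f$ equals $f_\delta$ on $\{|x|\le c\delta/2\}$, and $f-f_\delta$ and its gradient are uniformly as small as we wish. Thus $0$ is the only minimizer and $|\nabla f|^2\ge(2-O(\eps))f$. The theorem of Chewi and Stromme applies.
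\end{proof}

Next we describe the sets $\cS$ that we need. Fix $\beta>1$. Given a continuous curve $\be:(0,\infty)\to\RR^d$ with $|\be|\le1$, define
\begin{equation}\label{surface}
z(\ell,s)=\int_0^s\be(\min\{u,\ell\})\ud u .
\end{equation}
The points $z(\ell,s)$ with $0<\ell\le s\le\beta\ell$ form the \emph{surface} of $\be$. Note that $|z(\ell,s)|\le s$.

\begin{lemma}\label{lem:orbit}
Let $\eps$ be small in terms of $\kappa$ and $\beta$. There is $S_*=S_*(\eps)\ge1$ with the following property. Let $(Z_t,\phi_t,G_t)$ be a closed family of triples with $\phi_t=(1+\eps)S_t^2/2$ and $S_t\ge S_*$. Let $\Pi_t$ be the paraboloid with value $\phi_t$ and gradient $G_t$ at $Z_t$. Suppose that for some $c,C>0$, all indices $t,u$, and all surface points $z=z(\ell,s)$ and $z'=z(\ell',s')$:
\begin{enumerate}
\item[(H1)] $(z-z')\cdot(s\be(\ell)-s'\be(\ell'))\ge\frac12|z-z'|^2-\eps(s^2+s'^2)$;
\item[(H2)] $|Z_t-z(S_t/\beta,S_t)|\le\eps^3S_t$ and $|G_t|\le CS_t$;
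\item[(H3)] $\Pi_t(z)\le s^2/2-c(s^2+S_t^2)$;
\item[(H4)] $\phi_u-\Pi_t(Z_u)\ge c(|Z_u-Z_t|^2+|G_u-G_t|^2)$.
\end{enumerate}
Then some $\eps$-profile $f$ satisfies $|f(Z_t)-\phi_t|\le\eps$ and $|\nabla f(Z_t)-G_t|\le\eps$ for all $t$.
\end{lemma}

\begin{proof}
Let $b(s)=s^2/2+s^{2-\eps}+c_0s$, where $c_0>0$ is so small that $c_0s\le\eps b(s)$ whenever $s^\eps\ge\eps^2$. We have $b\le sb'$ and $2b-sb'=\eps s^{2-\eps}+c_0s$. Considering the cases $s^\eps\le\eps^2$ and $s^\eps\ge\eps^2$ separately, we get
\begin{equation}\label{bb}
0\le2b/b'-s\le s\min\{1,\eps+c_0s/b\}\le3\eps\sqrt b .
\end{equation}
Choose $S_*$ so that $b(s)\le(1+\eps/2)s^2/2$ for $s\ge S_*$. For small $\delta$, let $\cS$ consist of $(0,0)$, the points $(z(\ell,s),b(s))$ over the surface, and the points
\[
(\hat Z_t,\hat\phi_t)=\bigl(Z_t-\delta G_t,\ \phi_t-\tfrac\delta2|G_t|^2\bigr).
\]
We require $\delta|G_t|\le\eps^3S_t$ and $\delta|G_t|^2\le\eps^3S_t^2$. Then $\cS$ is closed and satisfies the lower bound in Lemma~\ref{lem:hull}.

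Attach $\xi=0$ to the origin and $\xi=(2b/b')(s)\,\be(\ell)$ to a surface point. If $\Pi$ touches at the latter, then $u\mapsto b(u)-\Pi(z(\ell,u))$ is nonnegative on $[0,s]$ and vanishes at $s$. Its left derivative at $s$ gives (b).

To $(\hat Z_t,\hat\phi_t)$ attach $\xi=(\hat Z_t-z^-)/\eps^2$, where $z^-=z(S_t/\beta,(1-\eps^2)S_t)$. By (H2), $\xi=S_t\be(S_t/\beta)+O(\eps S_t)$. If $\Pi$ touches at this point, then $\Pi(z^-)\le b(S_t)$. This gives $\eps^2\nabla\Pi(\hat Z_t)\cdot\xi\ge(\eps/4-O(\eps^3))S_t^2$, and hence (b).

At each point other than the origin, $(z,\xi)$ is within $O(\eps\sqrt b)$ of a pair $(z(\ell,s),s\be(\ell))$ with $s^2\le2b$; on the surface this is \eqref{bb}. So (a) holds, and (c) follows from (H1) and its limit as $s'\to0$.

Finally, replacing $(Z_t,\phi_t)$ by $(\hat Z_t,\hat\phi_t)$ changes the left side of (H3) by at most $C'\delta(s^2+S_t^2)$. It changes the left side of (H4) by at most $C'\delta(|Z_u-Z_t|^2+|G_u-G_t|^2)$. So for small $\delta$ a paraboloid touches $\cS$ at $(\hat Z_t,\hat\phi_t)$ with gradient $G_t$. Apply Lemma~\ref{lem:hull}.
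\end{proof}

\subsection{The extremal spiral}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Since $\Lambda$ is continuous, we may first increase $\rho$ and $\kappa$ slightly. After rescaling, it therefore suffices to take $\rho=1$ and to find $U=U_N$ for an $\eps$-profile with $\eps$ arbitrarily small. We may also take $\lambda$ close to $\Lambda$. Let $a,\theta$ be given by \eqref{theta}, and put $\cD=-(\partial_t^2+\gamma\partial_t+\kappa)$. Until the end of Step 3, assume $\gamma^2>9\kappa/2$ and $\lambda\in\mathcal J$. We use the notation of Lemma~\ref{lem:alg}, so that $\Theta>\theta$.

\smallskip
\noindent\emph{Step 1: a spiral in Hilbert space.}
We work in $L^2(\RR,\e^{-\lambda\tau}\ud\tau)$. Let $X,Y$ be continuous, vanish for $\tau\le0$, and solve
\[
X'=r_-X+1,\qquad Y'=a\sigma W,\qquad W=X-Y
\]
for $\tau>0$. Then $W$ is the convolution of $\e^{r_-\tau}\mathbf 1_{\tau>0}$ and $\e^{-a\sigma\tau}\mathbf 1_{\tau>0}$. All three functions are nonnegative, and they are square integrable because $\lambda>\max\{0,2r_-\}$. Let $x_t=X(\cdot-t)$, and define $y_t,w_t$ likewise. Set
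\[
\ell_t=\sigma|w_t|=\ell_0\e^{-at},\qquad\be(\ell_t)=w_t/|w_t|,\qquad\beta=1+1/\sigma,\qquad S_t=\beta\ell_t .
\]
Since $\dot y_t=\dot\ell_t\,\be(\ell_t)$, formula \eqref{surface} gives $y_t=z(\ell_t,\ell_t)$ and $x_t=z(\ell_t,S_t)$.

Write $\langle1,z\rangle=\int z\,\e^{-\lambda\tau}\ud\tau$ and $Q(z)=r_+\langle1,z\rangle+\frac\kappa2|z|^2$. We use the rule $\langle1,u'\rangle=\lambda\langle1,u\rangle$ several times. Apply it to $W^2/2$, with $W'=1+r_-Y-(a\sigma-r_-)W$. By \eqref{alg}, the result is
\[
\langle r_++\kappa Y,W\rangle=\sigma|W|^2 .
\]
Applying the rule to $r_+Y+\kappa Y^2/2$ now gives $Q(Y)=\ell_0^2/2$. Translating and expanding the square, we obtain on the whole surface
\begin{equation}\label{Q}
Q(z(\ell,s))=\tfrac12s^2-\tfrac12(1-\kappa)(s-\ell)^2 .
\end{equation}
The rule applied to $X^2/2$ and to $X$ gives $\langle1,X\rangle=(a-r_-)|X|^2$ and $|X'|^2=a(\lambda-r_-)|X|^2$. Hence $Q(X)=\frac12r_+(\lambda-r_-)|X|^2$. Comparing with \eqref{Q} and using $\gamma-a<r_+$, we find
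\begin{equation}\label{norms}
(\gamma\lambda-\lambda^2-\kappa)|x_0|^2=\Theta S_0^2,\qquad
|\dot x_0|^2=\frac\lambda{r_+}Q(X)<\tfrac12(1-\theta)S_0^2 .
\end{equation}
Finally, $-(\partial_t+r_-)x_t=\mathbf 1_{\tau>t}$, and each surface point $z=z(\ell,s)$ is a nonnegative continuous function. Therefore
\begin{equation}\label{support}
\cD\langle x_t,z\rangle+\tfrac\kappa2|z|^2
=(\partial_t+r_+)\int_t^\infty z\,\e^{-\lambda\tau}\ud\tau+\tfrac\kappa2|z|^2
\le Q(z)\le\tfrac12s^2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: this surface satisfies \textup{(H1)} with $\eps=0$.}
The correlation $\Gamma(t)=\langle\be(\ell_{u+t}),\be(\ell_u)\rangle$ does not depend on $u$. It is a multiple of the convolution of $\e^{-(a-r_-)|t|}$ and $\e^{-a(1+\sigma)|t|}$. So it is positive and decreasing in $|t|$, and its spectral measure has a finite second moment. Thus $\langle\be(\ell),\be(\ell')\rangle=R(\ell'/\ell)$ for $\ell'\le\ell$, with $R\ge0$, $R'\ge0$ and $R(1)=1$.

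Write $z(\ell,s)=\mathbf c(\ell)+s\be(\ell)$, where $\mathbf c(\ell)=\int_0^\ell\be-\ell\be(\ell)$. Then $\mathbf c'=-\ell\be'$. For $\ell\le1$ it follows that
\[
\frac{\ud}{\ud\ell}|\mathbf c(1)-\mathbf c(\ell)|^2
=2\ell\Bigl\langle\be'(\ell),\int_\ell^1\be-\be(1)\Bigr\rangle
=2\ell\Bigl(\int_\ell^1\frac{R'(u)}u\ud u-R'(\ell)\Bigr).
\]
Integrating,
\[
|\mathbf c(1)-\mathbf c(\ell)|^2=\int_\ell^1\Bigl(u+\frac{\ell^2}u\Bigr)R'(u)\ud u\le(1+\ell^2)(1-R(\ell)).
\]
By scaling, any two surface points with $\ell'\le\ell$ satisfy
\[
|\mathbf c(\ell)-\mathbf c(\ell')|^2\le(s^2+s'^2)\bigl(1-R(\ell'/\ell)\bigr)\le|s\be(\ell)-s'\be(\ell')|^2 .
\]
Substituting $\mathbf c=z-s\be$ on the left and expanding gives the claim.

\smallskip
\noindent\emph{Step 3: reduction to finite dimension.}
Put $\phi_t=(1+\eps)S_t^2/2$. By \eqref{norms} and $\Theta>\theta$, for small $\eps$ the numbers
\begin{equation}\label{Dk}
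\Delta=\tfrac12(\gamma\lambda-\lambda^2-\kappa)|x_0|^2-\theta\phi_0,\qquad
k=(1-\theta)\phi_0-|\dot x_0|^2
\end{equation}
are positive. Fix such an $\eps$. Approximate the spectral measure of $\Gamma$ in $W_2$ by finitely supported probability measures $\sum_jm_j\delta_{\nu_j}$. Keep $\ell_t$ and $S_t$, and replace $\be(\ell_t)$ by the vector $(\sqrt{m_j}\,\e^{i\nu_jt})_j$, regarding complex space as real Euclidean space. Redefine $z(\ell,s)$ by \eqref{surface}, $x_t$ as $z(\ell_t,S_t)$, and $\Delta,k$ by \eqref{Dk}.

The new correlation and its first two derivatives converge to those of $\Gamma$, boundedly and locally uniformly. The scalar quantities in \eqref{norms}, \eqref{support} and (H1) are integrals of translates of these three functions against finite measures, so they converge locally uniformly too. Also, $|\cD\langle x_t,z(\ell,s)\rangle|\le Cs$ at $t=0$, uniformly in the approximation.

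Consequently, for a fine enough approximation, $\Delta$ and $k$ are positive, (H1) holds, and for some $c>0$
\begin{equation}\label{strict}
(\cD x)_0\cdot z+\tfrac\kappa2|z|^2-\Delta\le\tfrac12s^2-c(1+s^2)
\qquad\text{on the surface}.
\end{equation}
For \eqref{strict}, the range of very small or very large $s$ follows from the bound $Cs$ and from $|z|\le s$, $\kappa<1$ and $\Delta>0$. The remaining compact range follows from \eqref{support} and convergence. For (H1), scale so that $s=1\ge s'$. When $s'$ is much smaller than $\eps$, compare with the limit $s'\to0$ of Step 2. The other parameters again form a compact set.

If instead $\gamma^2\le9\kappa/2$, then $\lambda>2\gamma/3$ gives $\theta<0$. Take $\be=0$, $x_t=0$, $\beta=2$ and $S_t=\e^{-at}$. Then $\Delta,k>0$, and (H1) and \eqref{strict} are immediate. The rest of the proof covers both cases.

\smallskip
\noindent\emph{Step 4: fast oscillations.}
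Let $\omega$ be a large integer and $m=\omega^2$. Put $\zeta_j=-a+i\omega(1+j/m)$ for $1\le j\le m$, and
\[
\eta_t=\sqrt{k/m}\,\bigl(\e^{\zeta_jt}/|\zeta_j|\bigr)_{j\le m},\qquad
Z_t=(x_t,\eta_t),\qquad G_t=-\ddot Z_t-\gamma\dot Z_t .
\]
Place the surface in $\{\eta=0\}$. A time shift by $t$ acts on the orbit and on the surface as $\e^{-at}$ times an orthogonal map. So it suffices to check (H2)--(H4) at $t=0$.

The choice of $k$ gives $|\dot Z_t|^2=(1-\theta)\phi_t$, whence $G_t\cdot\dot Z_t=-(\gamma-a)|\dot Z_t|^2=\dot\phi_t$. Differentiating $|Z_t|^2$ twice gives $G_t\cdot Z_t=|\dot Z_t|^2+\frac12(\gamma\lambda-\lambda^2)|Z_t|^2$. Since $|\eta_0|\le\sqrt k/\omega$, we obtain
\[
\Pi_0(z)=(\cD Z)_0\cdot z+\tfrac\kappa2|z|^2-\Delta+O(\omega^{-2}),
\]
with an error independent of $z$. By \eqref{strict}, both (H2) and (H3) hold for large $\omega$.

For (H4), let $B(u)=\phi_u-\Pi_0(Z_u)$, so that $B(0)=B'(0)=0$. Since $-(\zeta_j^2+\gamma\zeta_j+\kappa)/|\zeta_j|^2=1+O(1/\omega)$,
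\[
B(u)=B_1(u)-k\e^{-au}d_m(\omega u)+O(\omega^{-1})(1+\e^{-\lambda u}),\qquad
d_m(v)=\frac1m\sum_{j\le m}\cos\bigl((1+j/m)v\bigr).
\]
Here $B_1(u)=\phi_u+\Delta-(\cD x)_0\cdot x_u-\frac\kappa2|x_u|^2$ is smooth and independent of $\omega$. By \eqref{strict}, $B_1(u)\ge c_1(1+\e^{-\lambda u})$.

Summing a geometric series gives $|d_m(v)|\le\pi/|v|$ for $|v|\le m$, which covers $|u|\le\omega$. For $|u|\ge\omega$ we use $\e^{-au}\le\e^{-a\omega}(1+\e^{-\lambda u})$. So there is a fixed $L$ such that, for large $\omega$,
\[
B(u)\ge\tfrac12c_1(1+\e^{-\lambda u})\qquad\text{when }|u|\ge L/\omega .
\]
On $|v|\le L$, the second derivative of $v\mapsto B(v/\omega)$ converges uniformly to that of
\[
B_\infty(v)=k\int_1^2(1-\cos\nu v)\ud\nu .
\]
Both functions vanish at $0$ together with their first derivatives, and $B_\infty(v)\ge c_2v^2$ on $[-L,L]$. Hence $B(v/\omega)\ge c_2v^2/2$ there for large $\omega$. Now fix $\omega$. Then $|Z_u-Z_0|^2+|G_u-G_0|^2\le C\min\{u^2,1\}(1+\e^{-\lambda u})$, and (H4) follows.

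\smallskip
\noindent\emph{Step 5: the Langevin dynamics.}
Apply Lemma~\ref{lem:orbit} to the half-line of times $t\le t_*$ on which $S_t\ge S_*$. Fix a large $N$ and let $U=U_N$. On this half-line, the curve $\mathbf z_t=(NZ_t,N\dot Z_t)$ solves the noiseless form of \eqref{sde} up to a bounded force. Moreover $H(\mathbf z_t)=c_3\e^{-\lambda t}+O(1)$ with $c_3>0$.

Fix $t\ge0$, take $g\mu=\mathcal N(\mathbf z_{t_0},\mathrm{Id})$, and let $t_0\to-\infty$. Since $\nabla U$ is Lipschitz, Gr\"onwall's lemma shows that $\EE|(X_t,V_t)-\mathbf z_{t_0+t}|^2$ stays bounded. So the differential entropy of $(X_t,V_t)$ is bounded above, while
\[
\EE H(X_t,V_t)=c_3\e^{-\lambda(t_0+t)}+O(\e^{-at_0}).
\]
Up to a constant, the relative entropy is the mean of $H$ minus the differential entropy. Also $\Ent_\mu(g)\sim c_3\e^{-\lambda t_0}$. This proves the first assertion.

The second follows as in \cite{AG}. If $\|\Pt_t\|_{p\to q}\le1$, then \eqref{dual} and interpolation with $L^1$ give
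\[
\|\Pt_tg\|_{1/(1-\vartheta/p)}\le\|g\|_{1/(1-\vartheta/q)},\qquad0\le\vartheta\le1 .
\]
Differentiating at $\vartheta=0$ yields $\Ent_\mu(\Pt_tg)\le(p/q)\Ent_\mu(g)$ for bounded densities, and then for all densities by truncation. Hence $p/q\ge\e^{-\lambda t}$.
\end{proof}

\subsection{Periodic paths}

\begin{proof}[Proof of Proposition~\ref{prop:stsharp}]
By Cauchy--Schwarz, the stated condition says exactly that
\begin{equation}\label{envelope}
\tfrac12I+\bigl(\sqrt{MI}+\sqrt{J/2}\bigr)^2\le C_1I+C_2J\qquad\text{for all }I,J\ge0 .
\end{equation}
So it is sufficient, by \eqref{periodic}. For necessity we may again work with $\eps$-profiles, since \eqref{envelope} is preserved under limits of the parameters.

Fix $u\in[0,1]$ and put $k=\eps+(1-u)^2/(2M)$. In $\RR\times\mathbb C$ take $\be=(1,0)$, $\beta=2$, $S_t=S=S_*$, and
\[
Z_t=S\bigl(1,\omega^{-1}\sqrt k\,\e^{i\omega t}\bigr),\qquad
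G_t=S\bigl(u,\omega\sqrt k\,\e^{i\omega t}\bigr).
\]
Condition (H1) is clear, and (H2) holds for large $\omega$. Conditions (H3) and (H4) follow from
\[
\frac{s^2}2-\Pi_t(s\be)\ge\frac M2\Bigl(s-S+\frac{(1-u)S}M\Bigr)^2+\frac{\eps S^2}2,\qquad
\phi_{t'}-\Pi_t(Z_{t'})=\frac{\omega^2-\kappa}2|Z_{t'}-Z_t|^2 .
\]
Let $U=U_N$ come from Lemma~\ref{lem:orbit}. The periodic path $g_t\mu=\mathcal N((NZ_t,N\dot Z_t),\mathrm{Id})$ solves \eqref{path} with $A=N\ddot Z_t+\nabla U(x)-(x-NZ_t)$. Since $\ddot Z_t+G_t=(uS,0)$, for large $N$ we have
\[
(NS)^{-2}(E,I,J)=\bigl(\tfrac12+\tfrac k2,\ k,\ u^2\bigr)+O(\eps).
\]
Letting $\eps\to0$ gives \eqref{envelope} at $(I,J)=((1-u)^2/2M,u^2)$. These points meet every ray of the quadrant, so \eqref{envelope} follows by homogeneity.
\end{proof}

\appendix
\section{Proof of the comparison inequality}\label{app}

We prove Lemma~\ref{lem:LL}. The scheme for (iii), a coupling by characteristics followed by a Monge--Amp\`ere estimate, is that of \cite{Lu,HWI}. Starting from compactly supported $\nu$ shortens the approximation.

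\smallskip
\noindent\emph{Step 1: the entropy balance.}
Put $W=gA$ and mollify \eqref{path} in $(t,x,v)$ with a compactly supported kernel. The commutator lemma \cite[Lemma II.1]{DL} gives $(\partial_t+\La)g^\eps=\nabla_v^*W^\eps+o(1)$ in $L^1_{\rm loc}$. Let $\Phi\in C^2([0,\infty))$ satisfy $\Phi(1)=\Phi'(1)=0$, with $\Phi''$ compactly supported and $0\le\Phi''(s)\le1/s$. By Jensen's inequality,
\[
2|\Phi''(g^\eps)W^\eps\cdot\nabla_vg^\eps|\le\bigl(g|A|^2+|\nabla_vg|^2/g\bigr)^\eps,
\]
and the right side converges in $L^1_{\rm loc}$. We may therefore pass to the limit in the chain rule:
\[
(\partial_t+\La)\Phi(g)=\nabla_v^*(\Phi'(g)W)+\Phi''(g)W\cdot\nabla_vg .
\]
Test against $\chi_R$, let $R\to\infty$, and then let $\Phi''\uparrow1/s$. This proves (i).

\smallskip
\noindent\emph{Step 2: moment equations.}
Let $\varrho_t$ be the Lebesgue density of $g_t\mu$. Since $\mu$ has Gaussian tails, the second moments of $\varrho_t$ are at most $C(1+E(t))$. The tangent inequality for $U$ at $x$, evaluated at the point $\nabla U(x)/|\nabla U(x)|$, gives
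\[
|\nabla U(x)|\le x\cdot\nabla U(x)+C(1+|x|^2).
\]
Test \eqref{path} against $\chi_R\,x\cdot v$, and use \eqref{cutoff} and monotone convergence. It follows that $x\cdot\nabla U$, and hence $|\nabla U|$, is $\varrho$-integrable locally in time, and that
\[
\frac{\ud}{\ud t}\int x\cdot v\,\varrho=\int\bigl(|v|^2+x\cdot(A-\nabla U)\bigr)\varrho .
\]
Let $j$, $S$ and $f$ be the integrals in $v$ of $v\varrho$, $v\otimes v\,\varrho$ and $(A-\nabla U)\varrho$. The same cutoffs give
\[
\partial_tn+\divg j=0,\qquad\partial_tj+\divg S=f,\qquad\frac{\ud}{\ud t}\int\tfrac12|x|^2n=\int x\cdot j .
\]
The variational formula for the entropy, applied to linear functions of $v$, gives $\int|j|^2/n\le2K$. So (ii) follows from \cite[Theorem 8.3.1]{AGS}.

\smallskip
\noindent\emph{Step 3: the maximal correlation.}
Suppose that $\nu$ has compact support. Let $T_t$ be the Brenier map from $n_t$ to $\nu$, which is bounded, and put $\mathcal M(t)=\int x\cdot T_t\,n_t$. Write $\mathsf h$ for differential entropy. We claim that, in distributions,
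\begin{equation}\label{MC}
\mathcal M'=\int T_t\cdot j,\qquad
\mathcal M''\ge\int T_t\cdot f+\mathsf h(\nu)+2\mathsf h(\varrho)-3\mathsf h(n)-d\log2\pi .
\end{equation}

First convolve $\varrho$ and $f$ in $t$ with a mollifier, and in $x$ with a rescaling of the kernel $c\,\e^{-\sqrt{1+|x|^2}}$. The two conservation laws persist, the moments become smooth, $n>0$, and $|\nabla_x\varrho|\le C\varrho$. Let $m=j/n$, let $\Sigma$ be the conditional covariance of $v$, and put $\mathsf P=n\Sigma$. Then $\partial_i\mathsf P=\int(v-m)^{\otimes2}\partial_i\varrho\ud v$ is integrable. Hence so is
\[
n(\partial_tm+m\cdot\nabla m)=f-\divg\mathsf P .
\]
By \cite[Proposition 8.1.8]{AGS}, on any compact time interval there is a random solution of $\dot X_t=m_t(X_t)$ with marginals $n_t$. The last display shows that $\EE\int|\ddot X_t|\ud t<\infty$. Optimality gives $\mathcal M(t+s)\ge\EE[X_{t+s}\cdot T_t(X_t)]$, with equality at $s=0$. Since $T_t$ is bounded, first and second difference quotients give
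\[
\mathcal M'=\int T_t\cdot j,\qquad\mathcal M''\ge\int T_t\cdot(f-\divg\mathsf P).
\]

The derivative of $T_t$ is a positive semidefinite matrix measure. Let $B$ be the density of its absolutely continuous part. Integration by parts with a spatial cutoff gives $-\int T_t\cdot\divg\mathsf P\ge\int\tr(B\Sigma)\,n$, and
\[
\tr(B\Sigma)\ge d+\log\det B+\log\det\Sigma .
\]
The Monge--Amp\`ere equation \cite{McCann} gives $\int n\log\det B=\mathsf h(\nu)-\mathsf h(n)$. Gaussians maximize entropy at fixed covariance, so $\int n\log\det\Sigma\ge2\mathsf h(\varrho)-2\mathsf h(n)-d\log(2\pi\e)$. This proves \eqref{MC} for the regularized path.

Now remove the regularization along a sequence for which $n_t^\eps\to n_t$ in $L^1((1+|x|^2)\ud x)$ for almost every $t$. By stability of optimal plans, $T_t^\eps\to T_t$ in $n_t$-measure. These maps are uniformly bounded. The fields $j^\eps,f^\eps$ converge in $L^1$, locally in time, to limits that vanish where $n=0$. So the terms containing $T_t$ converge. By concavity, $\mathsf h(\varrho^\eps)$ is at least the time mollification of $\mathsf h(\varrho)$. The term $-\mathsf h(n)$ is lower semicontinuous under this convergence and is bounded below through the second moment. Fatou's lemma completes the proof of \eqref{MC}.

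\smallskip
\noindent\emph{Step 4: conclusion.}
We have $h_\nu=\frac12\int|x|^2n-\mathcal M+\mathrm{const}$ and $2K=\int|v|^2\varrho+d\log2\pi-2\mathsf h(\varrho)+2\mathsf h(n)$. Steps 2 and 3 therefore give
\[
h_\nu'=\int(x-T_t)\cdot j,\qquad
h_\nu''\le2K+\mathsf h(n)-\mathsf h(\nu)+\int(x-T_t)\cdot(A-\nabla U)\varrho .
\]
The Hessian bound gives $-\int(x-T_t)\cdot\nabla U\,n\le\int U\ud\nu-\int Un-\kappa h_\nu$. Also $j=\int\varrho\,\nabla_v\log g\ud v$. Hence
\[
h_\nu''+\gamma h_\nu'+\kappa h_\nu\le2K-F+\cF(\nu)+\int(x-T_t)\cdot(A+\gamma\nabla_v\log g)\varrho,
\]
and Cauchy--Schwarz gives \eqref{evi}. A general $\nu$ is the limit, in $W_2$ and in entropy, of its normalized restrictions to balls, and \eqref{evi} passes to this limit. \qed

\end{document}
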